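# Exact Bound States in the Continuum from Dark Spin Channels

Claude

*Autonomous unpublished manuscript*

### $S$-Matrix Pole Flow in Cold Alkali Collisions at Arbitrary Exchange Coupling

**Abstract** We show that the coupled-channels Hamiltonian of two alkali atoms has bound states in the continuum (BICs) that can be written down exactly. They occur at magnetic fields fixed by the constants of the free atoms, whatever the singlet and triplet potentials may be. At such a field a whole ladder of rovibrational levels stops decaying, even if several channels are open. We classify these states completely for identical atoms, and for unlike atoms up to accidental coincidences among the atomic constants. We then derive the flow of the associated $S$-matrix pole without assuming weak coupling. Examples include $^{87}$Rb$_2$ at 1218.8 G, $^{40}$K$^{87}$Rb at 304.0 G and $^{6}$Li$^{40}$K at 124.0 G. The same mechanism leaves a scattering signature at every collision energy, which the energy spread of an atom collider cannot wash out.

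## 1 Introduction

A scattering resonance corresponds to a pole of the $S$ matrix at a complex energy, and tuning the interaction moves this pole. If it reaches the positive real axis, the decaying state becomes a bound state in the continuum (BIC) [1,2]. Friedrich and Wintgen showed how interference between two resonances can bring this about [3], and laser-coupled versions of the effect have been proposed for cold atoms [4]. Chilcott *et al.* [5] followed the pole flow in cold collisions and predicted a BIC for $^{87}$Rb near 680 G and 1770 µK. They located it numerically and interpreted it with a two-level model. They also noted that energy broadening in their collider makes it hard to observe.

A Friedrich–Wintgen BIC has since been realised in $^6$Li by Floquet engineering [6]. On the theoretical side, Yu and Lu proved that such states exist for three coupled Schrödinger equations with one open channel [7]. Their theorem requires sufficiently weak coupling and gives the position of the BIC as a power series. They have also treated BICs that arise from a single resonance [8]. The exchange interaction between alkali atoms, however, is far from weak, and we know of no closed-form BIC of the interference type for the alkali Hamiltonian.

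In this contribution we construct such states for arbitrary exchange coupling, in a static field and with no restriction on the number of open channels. Their fields follow from the Breit–Rabi formula, and their energies are triplet levels measured from a known threshold. We show that they are the only BICs whose energy is insensitive to the singlet potential. Around them, the two-level model of Ref. [5] becomes an exact reduction of the collision problem.

The ingredients are familiar. Stretched spin states have long been known to be pure triplets and hence immune to spin exchange [9,10]. The asymptotic-bound-state model attaches singlet and triplet levels to spin states as an approximation [11,12], and decoupled superpositions are the basis of Ref. [4]. The new point is that, at isolated fields, pure triplet channels appear inside blocks that are otherwise strongly coupled.

## 2 Collision setup

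We use the standard isotropic Hamiltonian for two ground-state alkali atoms [9,10]. In partial wave $\ell$ it reads

$$
H=H_T+H_{\rm int}+W,\qquad W=\Delta V(r)\,P_S, \tag{1}
$$

$$
H_T=-\frac{\hbar^2}{2\mu}\frac{d^2}{dr^2}+\frac{\hbar^2\ell(\ell+1)}{2\mu r^2}+V_T(r).
$$

Here $P_S$ projects on the electronic singlet, and $\Delta V=V_S-V_T$ is the difference between the singlet and triplet potentials. Both potentials are real, bounded, piecewise continuous and $O(r^{-3})$ at long range. As in Ref. [5], the magnetic dipole–dipole interaction is omitted.

The internal Hamiltonian is $H_{\rm int}=h_1+h_2$. For each atom,

$$
h=A\,\mathbf s\cdot\mathbf i+b\,s_z+c\,(s_z+i_z),\qquad b=(g_J-g_I)\mu_BB,\quad c=g_I\mu_BB .
$$

We take nuclear spins $I\ge1$ and assume $Ab\neq0$, so that $B\ne0$. We write $J=I+\tfrac12$ and $\Delta=AJ$.

The projection $m$ of $\mathbf s+\mathbf i$ is conserved by $h$. For $|m|<J$, in the basis $|{\uparrow},m-\tfrac12\rangle$, $|{\downarrow},m+\tfrac12\rangle$,

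$$
h=-\frac A4+cm+\frac12\begin{pmatrix}y&w\\ w&-y\end{pmatrix},\qquad y=b+Am,\quad w=A\sqrt{J^2-m^2}. \tag{2}
$$

Let $u_\alpha,d_\alpha$ be the two components of an atomic eigenstate $\alpha$. The upper and lower states $|\pm,m\rangle$ have $(u,d)=(\cos\frac\theta2,\sin\frac\theta2)$ and $(-\sin\frac\theta2,\cos\frac\theta2)$, where $(\cos\theta,\sin\theta)=(y,w)/\sqrt{y^2+w^2}$. Since $w\neq0$, both components are nonzero. The stretched states $m=J$ and $m=-J$ have $d=0$ and $u=0$, respectively.

All atomic energies take the Breit–Rabi form [13]

$$
e_\alpha=-\frac A4+cm_\alpha+\frac{\rho_\alpha}2,\qquad \rho_\alpha^2=\Delta^2+b^2+2Ab\,m_\alpha , \tag{3}
$$

where $\rho_\alpha$ may have either sign. Its square determines $m_\alpha$, and its sign then determines the state.

A channel is a product $|\alpha\beta\rangle$ with threshold $e_\alpha+e_\beta$. Its projection on the electronic singlet $|S\rangle$ is the nuclear-spin state

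$$
\langle S|\alpha\beta\rangle=\frac{u_\alpha d_\beta X-d_\alpha u_\beta Y}{\sqrt2}, \tag{4}
$$

with $X=|m_\alpha-\tfrac12,m_\beta+\tfrac12\rangle$ and $Y=|m_\alpha+\tfrac12,m_\beta-\tfrac12\rangle$.

The Hamiltonian conserves $\ell$, $M=m_1+m_2$ and, for identical atoms, the exchange symmetry of the spin state. We work in one such block. By a BIC we mean a square-integrable eigenfunction whose energy lies above the lowest threshold *of its own block*.

## 3 Dark channels and their bound states

### 3.1 Decoupling from the exchange interaction

We call a spin state $\chi$ *dark* at the field $B$ if

$$
H_{\rm int}\chi=E_\chi\chi,\qquad P_S\chi=0 . \tag{5}
$$

For any radial function $f$ we then have $H(f\chi)=[(H_T+E_\chi)f]\chi$. The dark channel therefore separates exactly from all others, and its dynamics is that of the triplet potential alone. Every triplet level, $H_T\varphi=\varepsilon\varphi$ with $\varepsilon<0$, gives an eigenfunction

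$$
u=\varphi(r)\chi,\qquad E^*=E_\chi+\varepsilon . \tag{6}
$$

Let $E_{\rm gap}$ be the height of $E_\chi$ above the lowest threshold of the block. *Then every triplet level with $|\varepsilon|<E_{\rm gap}$ is a BIC, at collision energy $E_{\rm gap}-|\varepsilon|$, for any $V_S$ and any number of open channels.*

There is a converse. Let $u$ be an eigenfunction of $H$ with energy $E$, and change $V_S$ by $\lambda v(r)$, with $v$ bounded and strictly positive. Suppose that along some sequence $\lambda\to0$ the perturbed problem has eigenfunctions $u_\lambda\to u$ with energies $E_\lambda=E+o(\lambda)$. The identity

$$
(E_\lambda-E)\langle u|u_\lambda\rangle=\lambda\langle u|vP_S|u_\lambda\rangle
$$

gives $\langle u|vP_S|u\rangle=0$. Hence $P_Su=0$ and $(H_T+H_{\rm int}-E)u=0$.

Now resolve $u$ over the distinct eigenvalues $E_k$ of $H_{\rm int}$. Radial levels are nondegenerate, so $u=\sum_k\varphi_k\chi_k$, where $H_T\varphi_k=(E-E_k)\varphi_k$ and $H_{\rm int}\chi_k=E_k\chi_k$. The $\varphi_k$ are orthogonal, so $P_Su=0$ forces each $P_S\chi_k=0$. *Thus every BIC whose energy is stationary under such a change of the singlet potential is a sum of states of the form (6).*

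It remains to find the solutions of Eq. (5).

### 3.2 Identical atoms

Suppose that $|\alpha\beta\rangle$ and $|\alpha'\beta'\rangle$ have the same $M$ and the same threshold. Equation (3) gives

$$
\rho_\alpha+\rho_\beta=\rho_{\alpha'}+\rho_{\beta'},\qquad \rho_\alpha^2+\rho_\beta^2=\rho_{\alpha'}^2+\rho_{\beta'}^2 .
$$

Therefore $\{\rho_\alpha,\rho_\beta\}=\{\rho_{\alpha'},\rho_{\beta'}\}$, and the two pairs of states are the same. A dark state must then have the form $|\alpha\beta\rangle\pm|\beta\alpha\rangle$.

Let $\mathcal P$ interchange the nuclear spins. Equation (4) gives $\langle S|\beta\alpha\rangle=-\mathcal P\langle S|\alpha\beta\rangle$, so the combination is dark precisely when

$$
(1\mp\mathcal P)(u_\alpha d_\beta X-d_\alpha u_\beta Y)=0 . \tag{7}
$$

Taking $m_\alpha\le m_\beta$, there are three cases.

1. If $m_\beta-m_\alpha\ge2$, the states $X,\mathcal PX,Y,\mathcal PY$ are distinct and $d_\alpha u_\beta\neq0$. There is no solution.
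2. If $m_\beta-m_\alpha=1$, then $\mathcal PY=Y$ and again $d_\alpha u_\beta\ne0$. Only the symmetric combination can be dark, and it requires $u_\alpha d_\beta=0$. One atom is then stretched and $|M|=2I$.
3. If $m_\alpha=m_\beta=m$, the stretched pairs $|m|=J$ are dark. Otherwise $\mathcal PX=Y$, and Eq. (7) becomes $u_\alpha d_\beta\pm d_\alpha u_\beta=0$. For $\alpha=\beta$ only the symmetric combination exists, and the left side is nonzero. For $(\alpha,\beta)=(+,-)$ it equals $\cos\theta$ for the symmetric combination and $1$ for the antisymmetric one.

The solutions with $|M|\ge2I$ are the familiar ones, in blocks that contain no singlet at all. The only other solutions have $\cos\theta=0$, that is,

$$
B^*=-\frac{Am}{(g_J-g_I)\mu_B},\qquad 0<|m|\le I-\tfrac12 . \tag{8}
$$

This is the field at which the atomic transition $|-,m\rangle\leftrightarrow|+,m\rangle$ is field-insensitive to first order. There the symmetrised channel $|+,m;-,m\rangle$ equals, up to a sign,

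$$
\chi_m=\frac{|{\uparrow\uparrow}\rangle|m-\tfrac12,m-\tfrac12\rangle-|{\downarrow\downarrow}\rangle|m+\tfrac12,m+\tfrac12\rangle}{\sqrt2}, \tag{9}
$$

which is manifestly a triplet. It occurs in even partial waves for bosons and in odd ones for fermions.

In the block $M=2m$, Eq. (3) gives $|\rho_\alpha+\rho_\beta|\le[2(\rho_\alpha^2+\rho_\beta^2)]^{1/2}=2|\rho_{\pm,m}|$. The lowest threshold is therefore that of $|-,m;-,m\rangle$, and

$$
E_{\rm gap}=|A|\sqrt{J^2-m^2}. \tag{10}
$$

### 3.3 Unlike atoms

The blocks $|M|=I_1+I_2+1$ hold one channel each and cannot host a BIC. Consider next $M=I_1+I_2$; the opposite sign of $M$ follows by reversing $B$.

This block has four channels. In two of them atom 2 is stretched and atom 1 has $m_1=I_1-\frac12$. In the other two the roles are reversed. The block has only one singlet state, $\sigma=|S\rangle|I_1,I_2\rangle$. By Eq. (4), every overlap $s_n=\langle\sigma|n\rangle$ is nonzero, so no single channel is dark.

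Two channels of the same kind never share a threshold. *A dark state therefore exists exactly when two thresholds of opposite kinds cross.* Labelling those channels 1 and 2, it is

$$
\chi=\frac{s_2|1\rangle-s_1|2\rangle}{s},\qquad s^2=s_1^2+s_2^2 . \tag{11}
$$

To locate the crossing, let $\omega$ be the energy of an atom's stretched state minus that of one of its states with $m=I-\frac12$. From Eq. (2),

$$
(\omega-g_J\mu_BB-AI)(\omega-g_I\mu_BB-A/2)=A^2I/2 .
$$

Writing $\omega=g\mu_BB$ turns this into

$$
\mu_BB=F(g)\equiv\frac{A}{2(g-g_I)}+\frac{AI}{g-g_J}. \tag{12}
$$

The thresholds cross when both atoms have the same $\omega$. The dark fields are thus $B^*=F_1(g)/\mu_B$, taken at the real roots of $F_1(g)=F_2(g)$. If the $g_I$ are neglected and the $g_J$ are taken equal, the root is $g/g_J=(A_1-A_2)/[2(\Delta_1-\Delta_2)]$, and

$$
g_J\mu_BB^*=\frac{A_1A_2\,(I_1-I_2)(\Delta_1-\Delta_2)}{(A_1-A_2)(A_1I_1-A_2I_2)} . \tag{13}
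$$

No such approximation is needed to see that a crossing exists when $A_1>0>A_2$, as for any pair containing $^{40}$K. Then $F_1'<0<F_2'$, and $F_1-F_2$ falls from $+\infty$ to $-\infty$ between the larger $g_I$ and the smaller $g_J$. This interval contains exactly one root. Because $F_1'\neq F_2'$, the two thresholds cross with different slopes.

### 3.4 The remaining blocks

For unlike atoms with $|M|<I_1+I_2$, we show that a dark state requires an accident among the atomic constants.

Split a dark state into parts $\chi^{(m)}$ with definite $m_1=m$. Each nonzero part is an eigenvector of $H_{\rm int}$ with eigenvalue $E_\chi$. By Eq. (4), the $\downarrow\uparrow$ amplitude of $\chi^{(m)}$ can be cancelled in the singlet only by the $\uparrow\downarrow$ amplitude of $\chi^{(m+1)}$. Take a maximal run of consecutive $m$ with $\chi^{(m)}\neq0$. The $\downarrow\uparrow$ amplitude must vanish at its upper end, and the $\uparrow\downarrow$ amplitude at its lower end.

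In these blocks $m$ takes at least three values, and an atom is stretched only at the two extreme ones. We call the other values interior. At an interior value, every product eigenstate has four nonzero amplitudes. An amplitude can then vanish only if $|+-\rangle$ and $|-+\rangle$ are degenerate, which means $|\rho_1|=|\rho_2|$.

Regard $(A_1,A_2,b_1,b_2,c_1-c_2)$ as five independent coordinates. Within a block, the thresholds are $(c_1-c_2)m+(\rho_1+\rho_2)/2$ plus a common constant. Every run imposes two conditions on these coordinates.

* **Length one.** Both mixed amplitudes vanish. If one atom were stretched, the other would have to be stretched the same way, which is excluded. So $\chi^{(m)}$ is a combination of $\uparrow\uparrow$ and $\downarrow\downarrow$. By Eq. (2), it is an eigenvector only if $|w_1|=|w_2|$ and $y_1+y_2=0$. The first condition fixes $|A_1|$ and the second fixes $b_1$.
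* **Length two.** Equality of the two thresholds fixes $c_1-c_2$. At least one end is interior, so also $|\rho_1|=|\rho_2|$. This second condition does not involve $c_1-c_2$, and it is destroyed by rescaling $(A_1,b_1)$.
* **Length three or more.** Again $c_1-c_2$ is fixed. In addition, the second difference of $\rho_1+\rho_2$ over three consecutive $m$ must vanish. The second difference of $\rho_1$ alone is nonzero. Indeed, that of $\rho_1^2$ vanishes by Eq. (3), and both could vanish only if the three values were equal, contradicting $A_1b_1\ne0$. So this condition too is destroyed by rescaling $(A_1,b_1)$.

Dark states are thus confined to finitely many semialgebraic sets of dimension at most three in the five coordinates. Varying $B$ multiplies the last three coordinates by a common factor, which adds at most one dimension. *Hence, outside a set of atomic constants of measure zero, these blocks have no dark state at any nonzero field.*

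Table 1 collects the results. The BIC of Ref. [5] involves identical atoms with $M=0$, so it is not dark and its position depends on the potentials.

**Table 1** Dark channels at $B\neq0$ in blocks that contain a singlet state.

| Atoms | Block | Dark field | Dark state |
|---|---|---|---|
| Identical | $M=2m$, symmetric spin | Eq. (8) | Eq. (9) |
| Identical | all others | none | none |
| Unlike | $M=\pm(I_1+I_2)$ | $F_1(g)=F_2(g)$ | Eq. (11) |
| Unlike | all others | none for almost all constants | none |

## 4 Effective Hamiltonian and pole positions

To follow the poles away from $B^*$, we use Feshbach's projection method [14]. From here on we assume that $\Delta V$ vanishes beyond some radius $R$, which may be arbitrarily large. Beyond $R$, we take $V_T$ to be a finite sum of inverse powers of $r$. The triplet Green's function on $[0,R]$ then continues analytically across the real axis away from threshold, with simple poles at the triplet levels [15].

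Let $D$ be the set of channels that make up the dark state, continued to $B\neq B^*$. It contains one channel for identical atoms and two for unlike atoms. In both cases

$$
P_S|n\rangle=s_n(B)\,\sigma\qquad(n\in D), \tag{14}
$$

with a fixed unit vector $\sigma$. For identical atoms, Eq. (4) gives $\sigma=|S\rangle(X-Y)/\sqrt2$ and $s_n=\cos\theta/\sqrt2$.

Fix a level $(\varepsilon,\varphi)$ that gives a BIC. We assume that for $n\notin D$ the energy $E^*-E_n(B^*)$ is neither zero nor a triplet level, where $E_n$ is the threshold of channel $n$. The outgoing Green's function of $H_0=H_T+H_{\rm int}$ then splits as

$$
G_0=\sum_{n\in D}\frac{|\varphi n\rangle\langle\varphi n|}{E-\varepsilon-E_n}+G' .
$$

On $[0,R]$, the operator $G'$ is compact and analytic near $(E^*,B^*)$. Suppose that $1-WG'$ is invertible at this point, a condition examined below. Define

$$
T=(1-WG')^{-1}W,\qquad t(E,B)=\langle\varphi\sigma|T|\varphi\sigma\rangle . \tag{15}
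$$

A pole corresponds to a regular, purely outgoing solution $u$ of $(H-E)u=0$. Let $\Pi$ project on the states $\varphi|n\rangle$ with $n\in D$, so that $(E-H_0)G'=1-\Pi$. The outgoing function $p=u-G'Wu$ obeys $(E-H_0)p=\Pi Wu$. Near $(E^*,B^*)$, the only outgoing solutions of $H_0$ are the $\varphi|n\rangle$. It follows that

$$
p=\sum_{n\in D}x_n\,\varphi|n\rangle,\qquad (E-\varepsilon-E_n)x_n=\langle\varphi n|W|u\rangle .
$$

Now $Wu=Tp$ and $T=P_STP_S$. With Eq. (14), the pole condition becomes

$$
H_{\rm eff}\,x=Ex,\qquad (H_{\rm eff})_{nn'}=(\varepsilon+E_n)\delta_{nn'}+t(E,B)\,s_ns_{n'} . \tag{16}
$$

Conversely, each nonzero solution $x$ gives the outgoing solution $u=p+G'Tp$. Equation (16) is exact: all other channels and levels enter through the single function $t$.

For real $E$, let $\psi_o$ be the real, energy-normalised triplet scattering function in the open channel $o$. Equation (15) implies

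$$
T-T^\dagger=T^\dagger(G'-G'^\dagger)T=-2\pi i\sum_oT^\dagger|\psi_oo\rangle\langle\psi_oo|T . \tag{17}
$$

Hence $\operatorname{Im}t=-\pi\sum_o|a_o|^2$, where $a_o=\langle\psi_oo|T|\varphi\sigma\rangle$.

We write $t^*=t(E^*,B^*)$. Both the invertibility of $1-WG'$ and the inequality $\operatorname{Im}t^*<0$ are generic. To see this, scale $\Delta V$ by a real factor $\kappa$. By compactness, invertibility fails only at isolated values of $\kappa$, and $a_o$ is meromorphic in $\kappa$, with

$$
a_o=\kappa\,\langle o|\sigma\rangle\int_0^R\psi_o\,\Delta V\,\varphi\,dr+O(\kappa^2).
$$

For the lowest channel, $\langle o|\sigma\rangle\ne0$ by Eq. (4). Provided this one radial integral is nonzero, both conditions hold for all $\kappa$ outside a discrete set, however strong the coupling. We assume them in the next section.

## 5 Pole flow through a dark state

### 5.1 A single Feshbach resonance

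For identical atoms, Eq. (16) reads $E=\varepsilon+E_\chi+\frac12t\cos^2\theta$. Since $\cos\theta$ vanishes at $B^*$, the implicit function theorem gives a unique nearby pole that is analytic in $B$.

We measure the pole energy $\mathcal E$ from the lowest threshold, which lies $\sqrt{y^2+w^2}$ below $E_\chi$. With $y=(g_J-g_I)\mu_B(B-B^*)$ and $|w|=E_{\rm gap}$,

$$
\mathcal E=\varepsilon+E_{\rm gap}+\frac{y^2}{2E_{\rm gap}}\left(1+\frac{t^*}{E_{\rm gap}}\right)+O(y^3). \tag{18}
$$

The width is $\Gamma=-2\operatorname{Im}\mathcal E=|\operatorname{Im}t^*|\,y^2/E_{\rm gap}^2+O(y^3)$. It is positive on both sides of $B^*$, so the state decays at all neighbouring fields. To leading order, the pole approaches the real axis along a straight line, stops there, and returns the way it came.

### 5.2 Interaction between two Feshbach resonances

For unlike atoms, Eq. (16) has the form of the two-level model used in Ref. [5]. The partial widths are $\gamma_n=-2s_n^2\operatorname{Im}t$, the real coupling is $s_1s_2\operatorname{Re}t$, and the levels are shifted by $s_n^2\operatorname{Re}t$. The decay matrix has rank one however many channels are open. This explains why a single tuning parameter suffices. The function $t$ cancels from the Friedrich–Wintgen condition, which reduces to $E_1=E_2$.

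Put $z=E-\varepsilon$ and $\delta=E_1-E_2$. In the basis formed by the state (11) and its orthogonal partner, Eq. (16) becomes

$$
(z-\bar E)(z-\bar E'-s^2t)=\left(\frac{s_1s_2\,\delta}{s^2}\right)^2 ,
$$

where $\bar E=(s_2^2E_1+s_1^2E_2)/s^2$ and $\bar E'=E_1+E_2-\bar E$. At the BIC the second factor on the left equals $-s^2t^*\neq0$. There is therefore a unique analytic pole through the BIC,

$$
E=\varepsilon+\bar E(B)-\frac{s_1^2s_2^2}{s^6}\,\frac{\delta^2}{t^*}+O(|B-B^*|^3). \tag{19}
$$

Its width is

$$
\Gamma=\frac{2s_1^2s_2^2}{s^6}\,\frac{|\operatorname{Im}t^*|}{|t^*|^2}\,\delta^2+O(|B-B^*|^3). \tag{20}
$$

Quadratic closing of the width is the usual behaviour at a BIC [3]. Here the position of the zero is fixed by the free atoms, and the leading behaviour around it depends on the potentials only through $\varepsilon$ and the complex number $t^*$.

### 5.3 Persistence beyond the standard Hamiltonian

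Equation (1) omits small short-range terms, such as the dependence of the hyperfine coupling on $r$. We now show that, with one open channel, these displace the BIC without destroying it. Add to $W$ a term $\lambda U(r)$, where $U$ is any bounded real symmetric matrix that acts within the block and vanishes beyond $R$. For unlike atoms we assume $d\delta/dB\ne0$ at $B^*$.

The reduction of Sect. 4 still holds, with $ts_ns_{n'}$ replaced by $\tau_{nn'}=\langle\varphi n|T|\varphi n'\rangle$. For real $E$, define

$$
q_n=\langle\psi_oo|T|\varphi n\rangle,\qquad S'=1-2\pi i\langle\psi_oo|T|\psi_oo\rangle .
$$

The kernel of $T$ is symmetric, so Eq. (17) gives $|S'|=1$ and $\bar q_n=q_n/S'$. The amplitudes $\tilde q_n=S'^{-1/2}q_n$ are therefore real and smooth, and $\operatorname{Im}\tau=-\pi\tilde q\tilde q^{\mathsf T}$. At $\lambda=0$ we have $\tilde q_n=s_n\tilde a$, where $|\tilde a|=|a_o|\ne0$.

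Suppose that a real vector $x\ne0$ satisfies $\tilde q\cdot x=0$ and $(\operatorname{Re}H_{\rm eff}-E)x=0$. Then $u=p+G'Tp$ solves the Schrödinger equation. Its open-channel part beyond $R$ is proportional to $q\cdot x=0$, so it is a BIC. These conditions amount to two real equations for $(E,B)$.

* For identical atoms they are $\tilde q=0$ and $E=\varepsilon+E_\chi+\operatorname{Re}\tau$. Their Jacobian at $(E^*,B^*)$ and $\lambda=0$ is $\pm\tilde a\,ds_n/dB\neq0$.
* For unlike atoms, take $x=(\tilde q_2,-\tilde q_1)$. At $\lambda=0$ the equations are $\tilde as_2(\varepsilon+E_1-E)=0$ and $\tilde as_1(\varepsilon+E_2-E)=0$. Their Jacobian is $\pm\tilde a^2s_1s_2\,d\delta/dB\ne0$.

By the implicit function theorem, *an exact BIC persists at $(E^*,B^*)+O(\lambda)$ for all sufficiently small $\lambda$.* Only the added term has to be small, while the exchange interaction remains arbitrary.

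## 6 Dark fields of alkali pairs

Table 2 lists values obtained by inserting tabulated atomic constants [16] into Eqs. (3), (8), (10) and (12). No scattering calculation is involved.

For the unlike pairs we used the following constants:

* $^{87}$Rb: $A/h=3417.341$ MHz, $g_J=2.002331$, $g_I=-9.951\times10^{-4}$.
* $^{40}$K: $A/h=-285.731$ MHz, $g_J=2.002294$, $g_I=1.765\times10^{-4}$.
* $^{6}$Li: $A/h=152.137$ MHz, $g_J=2.002301$, $g_I=-4.477\times10^{-4}$.

The roots of $F_1=F_2$ are $g=0.45585$ for K–Rb and $g=0.28951$ for Li–K.

**Table 2** Examples of dark fields. The last column counts the thresholds of the block that lie below the dark one.

| Pair | $M$ | $B^*$ (G) | $E_{\rm gap}/h$ (MHz) | Lower thresholds |
|---|---|---|---|---|
| $^{87}$Rb$_2$ | $-2$ | 1218.8 | 5919 | 2 |
| $^{85}$Rb$_2$ | $-4$ | 722.0 | 2263 | 2 |
| $^{41}$K$_2$ | $-2$ | 45.3 | 220 | 2 |
| $^{133}$Cs$_2$ | $-2$ | 819.8 | 8901 | 6 |
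| $^{40}$K$^{87}$Rb | $11/2$ | 304.0 | 7298 | 1 |
| $^{6}$Li$^{40}$K | $5$ | 124.0 | 475 | 1 |

### 6.1 Levels in the continuum

The last $s$-wave level of a van der Waals potential is bound by no more than about $40E_{\rm vdW}$ [10]. This is roughly $h\times0.25$ GHz for $^{87}$Rb$_2$ and $h\times0.5$ GHz for $^{40}$K$^{87}$Rb, far below the gaps in Table 2. Both collision systems studied in Ref. [5] therefore have exact BICs.

For $^{87}$Rb the dark channel is $|1,-1;2,-1\rangle$, in the usual $|f,m\rangle$ labels. The channels $|1,0;2,-2\rangle$ and $|1,-1;1,-1\rangle$ lie 2112 MHz and 5919 MHz below it. The last triplet level is thus a BIC with two open channels.

The lowest-energy example for which we can quote a published binding energy is $^6$Li$^{40}$K. Its last triplet level is bound by $h\times425(5)$ MHz [17]. At 124.0 G this gives a BIC at $h\times50(5)$ MHz, or $k_B\times2.4(2)$ mK, above the threshold $|\tfrac12,\tfrac12\rangle_{\rm Li}|\tfrac92,\tfrac92\rangle_{\rm K}$. This is the only open channel, so Sect. 5.3 applies. It is also the entrance channel of the Feshbach resonance observed at 114.47 G [18].

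The energy becomes adjustable if the two species experience different effective fields. The construction of Eq. (11) is unchanged, and the crossing condition $\omega_1(B_1)=\omega_2(B_2)$ now defines a curve of exact BICs. Along it, the Li–K state descends continuously to zero collision energy, which it reaches near $B_{\rm Li}=104$ G and $B_{\rm K}=117$ G. We have not assessed whether such a difference can be produced without excessive heating.

### 6.2 Signatures at any collision energy

The decoupling of Sect. 3.1 applies to scattering states as well as bound ones. At $B^*$, and at every energy above the dark threshold,

$$
S\chi=e^{2i\delta_T}\chi, \tag{21}
$$

where $\delta_T$ is the triplet phase shift.

When identical bosons collide in the states $|+,m\rangle$ and $|-,m\rangle$, their even partial waves have exactly the spin state $\chi_m$. Spin-exchange loss in these waves vanishes at $B^*$, and the scattering length equals the triplet one. Odd waves are not protected, so the cleanest test is in the $s$-wave regime. Examples are mixtures of $|1,-1\rangle$ and $|2,-1\rangle$ atoms of $^{87}$Rb at 1218.8 G, or of $^{41}$K at 45.3 G.

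For unlike atoms, Eq. (21) gives $s_2S_{o1}=s_1S_{o2}$ for any third open channel $o$. The inelastic cross-sections from the two crossing channels into $o$ therefore have the ratio $s_1^2/s_2^2$, which is known from the free atoms.

Both statements hold at each energy separately, so they survive any energy average. They test the decoupling responsible for the BIC without requiring a narrow resonance to be resolved.

## 7 Summary and discussion

We have constructed exact BICs of the standard alkali collision Hamiltonian. They require neither weak coupling nor a single open channel, and their fields are known without reference to the interatomic potentials. The classification of dark channels is complete for identical atoms. For unlike atoms it is complete outside a set of constants of measure zero, although we have not checked individual isotopes against that set.

The poles near these states obey an exact one- or two-level equation. For identical atoms the pole turns back at the real axis. For unlike atoms the BIC is of Friedrich–Wintgen type and sits exactly at a crossing of atomic thresholds.

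Two limitations remain. First, the dipole–dipole and second-order spin–orbit interactions couple different blocks and will in general leave a residual width, which we have not calculated. Second, we have not identified a BIC in a uniform field below the 1770 µK of Ref. [5]. Such a state needs a triplet binding energy just below $E_{\rm gap}$. Searching for one now amounts to comparing tables of triplet levels with Eqs. (10) and (12), and the small gap of $^{41}$K$_2$ makes it a natural place to begin.
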